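# Sharp matching bounds for maximal 1-planar graphs, attained in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl and Wittnebel proved four sharp lower bounds on the matching number of maximal 1-planar graphs and saturated 1-plane drawings. We determine the sharp bounds for every minimum degree up to 6. For example, minimum degree 3 raises their bound (3n+14)/10 to (3n+10)/8. For 3-connected graphs, minimum degrees 4 and 6 raise (2n+6)/5 to (3n+8)/7 and (7n+16)/15. All these bounds, including the original four, hold for every matching that has no augmenting path shorter than an absolute constant. This gives the linear-time algorithm that Biedl and Wittnebel asked for. We also show that maximal k-planar graphs have matchings of size Ω(n/k).

## 1. Introduction

Graphs are simple and have n ≥ 3 vertices. We write μ for the matching number, δ for the minimum degree, and N(Y) for the set of neighbours of Y outside Y. Drawings are on the sphere and are *good*: no edge crosses itself or an adjacent edge, two edges cross at most once, and no three edges share a crossing.

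A drawing is *k-plane* if each edge is crossed at most k times. It is *saturated* if no edge can be added while keeping the drawing k-plane and the graph simple. A k-planar graph is *maximal* if adding any edge destroys k-planarity. We call a 1-planar graph *saturated* if it has a saturated 1-plane drawing. Every maximal 1-planar graph is saturated.

### Previous results

Biedl and Wittnebel [4] proved the first entry in each row of the following table, and showed that it is sharp. The remaining entries are the best bounds previously known to us for large n. They follow from [4] or from the bounds for all 1-planar graphs with δ ≥ 4, 5 (Biedl and Wittnebel [3]) and δ ≥ 6 (Huang, Ouyang and Dong [9]).

| Previous | δ≥2 | δ≥3 | δ≥4 | δ≥5 | δ≥6 |
|---|---|---|---|---|---|
| saturated | (n+6)/4 | (n+6)/4 | (n+4)/3 | (2n+3)/5 | (3n+4)/7 |
| maximal | (3n+14)/10 | (3n+14)/10 | (n+4)/3 | (2n+3)/5 | (3n+4)/7 |
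| 3-connected saturated | | (n+4)/3 | (n+4)/3 | (2n+3)/5 | (3n+4)/7 |
| 3-connected maximal | | (2n+6)/5 | (2n+6)/5 | (2n+6)/5 | (3n+4)/7 |

Higher connectivity is settled, since 4-connected saturated graphs are Hamiltonian [6]. See [12] for a recent account.

The proofs in [4] are not algorithmic, and that paper asks whether matchings of the guaranteed sizes can be found in linear time. Linear-time approximation schemes lose a constant fraction of the bound. A recent preprint [11] gives a randomized maximum matching algorithm that takes time n^{1+o(1)} on sparse graphs. Linear-time algorithms are known for the bounds for planar [1, 7] and 1-planar [2] graphs with δ ≥ 3.

### New results

| β(n) | δ≥2 | δ≥3 | δ≥4 | δ≥5 | δ≥6 |
|---|---|---|---|---|---|
| saturated | (n+6)/4 | **(n+4)/3** | (n+4)/3 | (2n+6)/5 | (3n+8)/7 |
| maximal | (3n+14)/10 | **(3n+10)/8** | **(3n+10)/8** | (2n+6)/5 | **(4n+9)/9** |
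| 3-connected saturated | | (n+4)/3 | **(3n+8)/7** | **(3n+8)/7** | **(7n+16)/15** |
| 3-connected maximal | | (2n+6)/5 | **(3n+8)/7** | **(3n+8)/7** | **(7n+16)/15** |

The ten bold entries improve the leading coefficient. Three other entries improve the additive constant.

**Theorem 1.** Let G be a 1-planar graph in one of these classes. Let β = β(n) be the corresponding entry, and put β₀ = min{β, ⌊n/2⌋}.

(a) μ(G) ≥ β₀. Each class contains arbitrarily large graphs with μ = β.

(b) Let 0 < ε ≤ 1. If a matching M has no augmenting path with at most 50000/ε vertices, then
$$|M|-\beta_0\ \ge\ (1-\varepsilon)\,(\mu(G)-\beta_0).$$

(c) Such a matching can be found deterministically in time O(n/ε), without a drawing of G. In particular, a matching of size at least β₀ can be found in linear time.

Parts (b) and (c) are new also for the four classes of [4]. The proof answers a question of Biedl [1] on planar graphs as well.

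**Corollary 2.** In a 3-connected planar graph with δ ≥ 4, a matching of size at least min{(3n+8)/7, ⌊n/2⌋} can be found in linear time.

Biedl and Wittnebel [4] also ask for lower bounds for maximal 2-planar graphs.

**Theorem 3.** For every k ≥ 1, every maximal k-planar graph has μ ≥ (n−1)/(108k+22). In contrast, there are arbitrarily large saturated 2-plane drawings with μ = 2.

We have not optimized the constants 50000 and 108k+22, and we do not determine the sharp bounds for δ = 7.

**Method.** As in [4], we triangulate the drawing, cut it into regions along a Tutte set, and move weight between regions. We prove a stability inequality: all but O(μ−β) of the drawing consists of small regions with two or three sides (Proposition 8). We then show that a long augmenting path through such regions can be shortened (Lemma 9). Biedl and Klute [2] used the absence of short augmenting paths for their bound, with a different analysis.

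## 2. Skeletons

The following construction is standard; compare [4, Section 3.1].

**Lemma 4.** Uncrossed edges, possibly parallel to existing ones, can be added to any 1-plane drawing so that the uncrossed edges form a loopless plane multigraph H with the following property. Every face is either an empty *triangle* or a *kite*, that is, a face bounded by a 4-cycle and containing just its two crossing *diagonals*.

*Proof.* Surround each pair of crossing edges closely by a 4-cycle of new edges. While two parallel edges bound an empty face, delete one of them that is new. Add edges to make H connected.

Suppose that a face other than a kite has a boundary walk v₀v₁v₂v₃… of length at least 4. By planarity, v₀ ≠ v₂ or v₁ ≠ v₃. So we can cut off a triangle without creating a loop. Repeat. ∎

We call H a *skeleton* of the drawing. Diagonals are not edges of H. Since its faces are bounded by cycles, H is 2-connected.

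Give triangles *area* 1 and kites area 2. If H has t triangles and q kites, Euler's formula gives
$$t+2q=2n-4,\qquad |E(H)|+\#\text{diagonals}=4n-8-t/2. \tag{1}$$
In particular t is even.

A vertex v has *type* (t(v), q(v)) if it lies on t(v) triangles and q(v) kites. The number of edges of H and diagonals at v is
$$d^*(v)=t(v)+2q(v)\ \ge\ \deg v.$$
Diagonals are edges of the original simple graph, so no two have the same ends. Hence type (0,2) never occurs.

In Sections 3–5, H is a skeleton of a saturated drawing of G. If G is maximal, we choose a drawing with the fewest crossings. The following properties then hold.

**(H1)** Two vertices are adjacent in G if and only if they lie on a common face of H. In particular G is 2-connected.

**(H2)** If an edge e of H lies on two triangles, their third vertices are equal or adjacent, and e has no parallel copy in H.

**(H3)** If G is maximal, no diagonal is parallel to an edge of H. In particular type (1,1) does not occur.

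For (H1), saturation forces every added edge to be parallel to an edge of G. For (H2), distinct nonadjacent third vertices could be joined across e. A parallel copy of e would form with e a 2-cycle separating the third vertices. For (H3), the diagonal could be rerouted along the parallel edge, saving a crossing.

## 3. The regions of a Tutte set

We use the Gallai–Edmonds theorem in the following form [5, Theorem 2.2.3 and the discussion after it]. There is a vertex set S, of size s say, such that:

- G−S has c ≥ s components.
- Each component C is factor-critical: C−w has a perfect matching for every w ∈ C. In particular |C| is odd.
- μ = (n−c+s)/2.
- Every maximum matching has at most one edge leaving each component.

If c = 1, then μ = ⌊n/2⌋; we treat this case at the end of Section 5. **Until then assume c ≥ 2**, so that s ≥ 2. The word *component* refers to G−S unless stated otherwise.

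A face *meets* a vertex set if one of its vertices is in that set. By (H1), a face meets at most one component. A face meeting none is *pure*. Let p be the total area of the pure faces.

For a nonempty set Y that is connected in G, put
$$a(Y)=(\text{total area of the faces meeting }Y)-2|Y|.$$
By (1),
$$2s-4=p+\sum_C a(C). \tag{2}$$

When Y is deleted, the faces meeting Y merge into one face R(Y) of H−Y. Let ℓ(Y) be the length of its boundary. For a component C, this is the number of *sides* of C: pairs (f,e), where f is a face meeting C and e is an edge of f with both ends in S. A side is *triangular* if f is a triangle. The face *across* the side is the other face at e.

**Lemma 5.** If H−Y has κ connected components, then a(Y) = ℓ(Y)+2κ−4 ≥ |N(Y)|−4. For a component C of G−S,
$$\ell(C)\le a(C)+2,\qquad |N(C)|\le a(C)+2.$$
If a(C) ≤ 1, then R(C) is a disc bounded by a cycle of length a(C)+2.

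*Proof.* By Euler's formula, the sum of (length − 2) over all faces of H−Y is 2(n−|Y|)−2−2κ. Together with (1), this gives the identity.

The vertices on the boundary of R(Y) are those of N(Y). Their number is at most ℓ(Y) plus the number of isolated vertices of H−Y, hence at most ℓ(Y)+κ. For Y = C we have κ ≥ 1, and there is no isolated vertex if κ = 1. All three inequalities follow.

Since c ≥ 2, R(C) is not the only face of H−C. So its boundary contains a cycle, and ℓ(C) ≥ 2. If a(C) ≤ 1, it follows that κ = 1 and ℓ(C) = a(C)+2 ≤ 3. The boundary is then that cycle. ∎

Thus a(C) ≥ 0, and a(C) ≥ 1 if G is 3-connected. Since |C|+|N(C)| ≥ δ+1, we also have
$$|C|+a(C)\ge\delta-1. \tag{3}$$

A component with a(C) = 0 is a *lens*, and its two neighbours are its *ends*. A lens is *open* if it has a triangular side, and *closed* otherwise.

**Lemma 6.** Let G be maximal, and let C be a lens with ends u, v.

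(a) If C is open, then every triangle containing u and v meets C. In particular, no other open lens has these ends.

(b) If C is closed, then |C| ≥ 5.

*Proof.* (a) Let uvz be a triangle with z ∈ C. Suppose that a triangle uvw does not meet C. Then w ∉ C ∪ N(C). Move the drawing of C and its incident edges into the empty triangle uvw, reflecting it if necessary so that its triangular side faces w. The edge zw can now be added without a crossing, contrary to maximality.

(b) Let uvz′z and uvy′y be the kites at the two sides. If z = y or z′ = y′, two diagonals have the same ends. If z = y′ or z′ = y, then (H3) fails. So C contains four distinct vertices z, z′, y, y′, and |C| is odd. ∎

**Lemma 7.** Suppose δ ≥ 6.

(a) Let an ℓ-cycle of H bound a disc with exactly j interior vertices. If j = 3 then ℓ ≥ 6, and if j = 5 then ℓ ≥ 4.

(b) If a(C) ≤ 1, then |C| ≥ 7.

(c) If G is maximal and C is a closed lens, then |C| ≥ 9.

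*Proof.* (a) Let the disc contain t triangles. Its area is 2j+ℓ−2, so the number of edges of H and diagonals inside it is
$$4j-4+(3\ell-t)/2.$$
At least 6j − j(j−1)/2 edges of G are incident with interior vertices. This is 15 for j = 3 and 20 for j = 5.

The only cases left to exclude are therefore (j,ℓ) = (3,5) and (5,3). In both, integrality forces t = 1, and equality holds in the count. Thus every edge inside the disc is incident with an interior vertex, and every interior vertex has d* = 6. But then the unique triangle contains an interior vertex, at which d* is odd. This is a contradiction.

(b) By (3) we have |C| ≥ 5, and (a) excludes |C| = 5.

(c) Suppose |C| = 7. In the notation of Lemma 6(b), the hexagon uzz′vy′y encloses the other three vertices of C. Identify the two boundary edges of R(C). This gives a skeleton on the sphere with nine vertices, in which we now compute t and d*.

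The vertex u lies on two kites and at least one more face. If d*(u) = 5, this face is the triangle uzy. Then the 5-cycle zz′vy′y encloses three vertices, contrary to (a). The same applies to v, so d* ≥ 6 everywhere. By (1), the sum of d* is 56−t. Hence t ∈ {0,2}.

If t = 0, the skeleton is bipartite, with 14 edges and minimum degree at least 3. This is impossible, as one colour class has at least five vertices.

If t = 2, then d* = 6 everywhere. By parity, the two triangles have the same vertices. There are no parallel edges, because d* = deg on C and only one edge joins u to v. So the two triangles cover the sphere, which is absurd. ∎

## 4. A stability inequality

Call a component *small* if a(C) ≤ 1 and |C| ≤ 9, and *large* otherwise. Put
$$\rho=p+\sum_{C\text{ large}}\bigl(|C|+a(C)\bigr).$$

**Proposition 8.** In every class of Theorem 1, if c ≥ 2 then ρ ≤ 180(μ−β).

*Proof.* For a parameter λ, put γ = (λ+1)/2 and
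$$\beta_\lambda=\frac{(\lambda-1)n+2\lambda+2}{2\lambda}.$$
For λ = 2, 5/2, 3, 4, 5, 7, 15, this equals, respectively,
$$\frac{n+6}4,\ \frac{3n+14}{10},\ \frac{n+4}3,\ \frac{3n+10}8,\ \frac{2n+6}5,\ \frac{3n+8}7,\ \frac{7n+16}{15}.$$
The remaining entry of the table is (4n+9)/9 = β₉ − 1/9.

From μ = (n−c+s)/2 and (2),
$$2\lambda(\mu-\beta_\lambda)=\sum_C(|C|-\lambda)+(\lambda+1)(s-2)=\gamma p+\sum_C\bigl(|C|-\lambda+\gamma a(C)\bigr). \tag{4}$$

Give each pure face a charge of γ times its area, and each component the charge |C|−λ+γa(C). Call

- a pure face *satisfied* if its charge is at least one sixth of its area;
- a small component *satisfied* if its charge is nonnegative;
- a large component *satisfied* if its charge is at least (|C|+a(C))/6.

We redistribute a total of 2λ(μ−β) so that everything is satisfied. Then 2λ(μ−β) ≥ ρ/6, which suffices because λ ≤ 15.

Write a = a(C). Since |C| is odd, we have:

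(∗) A component with a ≤ 1 and charge at least max{0, |C|−9} is satisfied.

### Cases with no transfers

Initially every pure face is satisfied. So is every component with a ≥ 2, since its charge is |C|+1+γ(a−2) ≥ |C|+a−1. For a ≤ 1, inequality (3) and Lemma 7(b) give the following sizes and charges, so (∗) applies.

| Hypothesis on the saturated graph G | λ | a = 0 | a = 1 |
|---|---|---|---|
| δ≥3 | 3 | size x≥3, charge x−3 | size x≥1, charge x−1 |
| δ≥5 | 5 | size x≥5, charge x−5 | size x≥3, charge x−2 |
| δ≥6 | 7 | size x≥7, charge x−7 | size x≥7, charge x−3 |
| 3-connected, δ≥4 | 7 | does not occur | size x≥3, charge x−3 |
| 3-connected, δ≥6 | 15 | does not occur | size x≥7, charge x−7 |

The five cases A–E below cover all other entries.

### Cases A–D

A *singleton* is a one-vertex component. A singleton of type (t,q) has a = t+2q−2. It has t triangular sides and 2q sides on kites. We designate some components as *takers*.

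| Case | Hypothesis | λ | γ | τ | Takers |
|---|---|---|---|---|---|
| A | saturated | 2 | 3/2 | 1/2 | singletons of types (2,0), (1,1) |
| B | maximal | 5/2 | 7/4 | 3/4 | open lenses |
| C | maximal, δ≥3 | 4 | 5/2 | 1/2 | open lenses, singletons of type (3,0) |
| D | maximal, 3-connected | 5 | 3 | 1/3 | singletons of type (3,0) |

In case A, a taker receives τ through each triangular side. In cases B–D, it receives τ through each side. The payment is made by the face across the side if that face is pure, and otherwise by the component which that face meets.

Consider a triangular side of a singleton taker z, and suppose that the face across it is a triangle with third vertex w. The at most three edges of H at z have distinct other ends. So w = z would give the two triangles the same boundary and force n = 3, whereas n ≥ c+s ≥ 4. By (H2), w is adjacent to z, and the triangle is pure.

In cases B and C, the face across a side of an open lens is a kite, by Lemma 6(a). Thus in all four cases, components pay only through sides on kites, and at most τ through each.

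*Takers.* In case A, type (2,0) ends with −1+1 = 0, and type (1,1) ends with at least 1/2+1/2−1 = 0.

In cases B and C, an open lens pays nothing, by Lemma 6(a). It ends with |C|−1 in case B. In case C it ends with |C|−3, and |C| ≥ 3 by (3).

A taker of type (3,0) ends with 1 in case C and with 0 in case D. All takers are satisfied by (∗).

*Pure faces.* A pure kite keeps at least 2γ−4τ ≥ 1/2. A pure triangle pays nothing in case B, and keeps at least γ−3τ ≥ 1 in cases C and D.

In case A, suppose a pure triangle uvw pays z through uv. Since z is adjacent to w, it has type (1,1), and its kite is zuwv. Each of the edges uw and vw of the triangle therefore lies on this kite or has a parallel copy. By (H2), neither lies on a second triangle. So the triangle pays only once and keeps 1.

*Other singletons.* These have t+q ≥ 3. Indeed, type (0,2) never occurs, and types (2,0) and (1,1) are takers whenever they occur. The final charge is at least
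$$F(t,q)=\gamma t+2(\gamma-\tau)q-2\lambda.$$
Type (3,0) is small, and F(3,0) > 0 in cases A and B, where it is not a taker.

For all other types we need F(t,q) ≥ (t+2q−1)/6. In each of the four cases, F(2,1) ≥ 1/2 and F(4,0) = 2. Adding a triangle increases F by γ, and replacing a triangle by a kite increases it by γ−2τ ≥ 1/4. Each operation increases the target by only 1/6. These operations generate all remaining types from (2,1) and (4,0).

*Other components with |C| ≥ 3.* Such a component pays at most τ(a+2). In cases A–D, respectively, it keeps at least
$$|C|+a-3,\qquad |C|+a-4,\qquad |C|+2a-5,\qquad |C|+(8a-17)/3.$$
If a ≥ 1, each expression is at least |C|+a−4 ≥ 0. This suffices, since a large component here has |C|+a ≥ 5.

If a = 0, we are not in case D. In cases B and C the lens is closed, so |C| ≥ 5 by Lemma 6(b). Hence (∗) applies in cases A–C.

### Case E: G is maximal and δ ≥ 6

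Take λ = 9 and γ = 5. Since β = β₉−1/9, we have 2 units of charge in addition to (4). By Lemma 7 and (∗), closed lenses are already satisfied, and an open lens is satisfied once it receives 2.

If s = 2, then (2) shows that there are no pure faces and all components are lenses. At most one is open, by Lemma 6(a). Give it the 2 extra units.

Let s ≥ 3. From each side of an open lens with ends u, v, move away from it around u, passing through consecutive lenses. All of them have ends u, v. We eventually reach a face that meets no lens, since otherwise these lenses would cover the sphere and s = 2. This face, or the component it meets, pays 1 to the open lens. By Lemma 6(a), a face pays at most once through each of its edges.

Pure faces remain satisfied. A component with a ≥ 1 keeps at least
$$|C|-9+5a-\ell(C)\ \ge\ |C|+4a-11.$$

- If a = 1, this is |C|−7, and Lemma 7(b) and (∗) apply.
- If a ≥ 3, it is at least |C|+a−2, which suffices.
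- If a = 2 and |C| ≥ 5, it is |C|−3 ≥ (|C|+2)/6.

By (3), only a = 2 and |C| = 3 remains. Here |N(C)| = 4. If ℓ(C) = 4, then R(C) is bounded by a 4-cycle, contrary to Lemma 7(a). So ℓ(C) ≤ 3, and C keeps at least 1 ≥ 5/6. ∎

## 5. Short augmenting paths

**Lemma 9.** Let c ≥ 2, and let r be a positive integer. If a matching M has no augmenting path with at most 80r+98 vertices, then μ−|M| ≤ 3ρ/r.

*Proof.* Call a vertex *dirty* if it lies on a pure face, or in C ∪ N(C) for a large component C. By Lemma 5, there are at most 3ρ dirty vertices.

Let M′ be a maximum matching. The symmetric difference of M and M′ contains μ−|M| vertex-disjoint M-augmenting paths. It suffices to show that each has at least r dirty vertices. Suppose that one of them, P = v₁…v₂ₘ, has fewer.

*Free components.* Call a small component C *free* if no edge of M leaves it. At most one edge of P leaves a free component, because such an edge belongs to M′. A free component that meets P therefore contains an end of P. So at most two free components meet P.

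From every vertex w of a free component C, there is an M-alternating path inside C to an M-unmatched vertex, which is trivial or starts with an edge of M. To find it, follow the path starting at w in the symmetric difference of M ∩ E(C) and a perfect matching of C−w. This path has at most 9 vertices.

*Clean windows.* Cut P into consecutive *windows* of 80 vertices, leaving a shorter remainder at the end. A window is *clean* if it has no dirty vertex. We claim that the vertices of S in a clean window are together adjacent to at least two free components disjoint from P.

Let X be the set of these vertices. Any ten consecutive vertices of the window include a vertex of S, since small components have at most nine vertices. Hence |X| ≥ 8.

Let 𝒦 be the set of components adjacent to X. They are all small. Let Y be the union of X and these components. It contains the window and is connected. No face at a vertex of X is pure, so the faces meeting Y are exactly those meeting a member of 𝒦. Lemma 5 gives
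$$|N(Y)|-4\ \le\ a(Y)=\sum_{C\in\mathcal K}a(C)-2|X|\ \le\ |\mathcal K|-2|X|.$$
Each member of 𝒦 that is not free sends an edge of M to X ∪ N(Y). The number of free members is therefore at least
$$|\mathcal K|-|X|-|N(Y)|\ \ge\ |X|-4\ \ge\ 4.$$
At most two of them meet P, which proves the claim.

*The shortcut.* Go through the clean windows in order. In each, choose a vertex of S, called its *exit*, and an adjacent free component disjoint from P. By the claim, we can make consecutive chosen components distinct.

List v₁, then the exits in order, then v₂ₘ. Label the first entry *left* and the last entry *right*. Label an exit vᵢ left if i is even, and right if i is odd. Some left entry is immediately followed in the list by a right entry.

Take the subpath of P between these two entries. It has at most 80(r+1) vertices, because at most r−1 windows are not clean. At each of its ends that is an exit, continue along an edge into the chosen free component, and then along an alternating path to an unmatched vertex.

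The edges of M on P are the edges v₂ᵢv₂ᵢ₊₁, so the labels ensure that the resulting path is alternating. It is an augmenting path with at most 80(r+1)+18 = 80r+98 vertices, a contradiction. ∎

**Proof of Theorem 1, except sharpness.** Suppose c ≥ 2. Proposition 8 gives μ ≥ β, so β₀ = β. Take r = ⌈540/ε⌉. Then 80r+98 ≤ 50000/ε, and Lemma 9 gives
$$\mu-|M|\le 3\rho/r\le 540(\mu-\beta)/r\le\varepsilon(\mu-\beta_0).$$

Suppose c = 1, so that μ = ⌊n/2⌋ ≥ β₀. If n ≤ 50000, then M has no augmenting path and is maximum. Otherwise, counting disjoint augmenting paths gives μ−|M| ≤ εn/50000. Every entry of the table is at most 7n/15+3/2, so μ−β₀ ≥ n/30−2 ≥ n/50000. This proves the lower bound in (a), and (b).

For (c), use the Micali–Vazirani algorithm [10], or Gabow's algorithm [8]. Each phase takes linear time on a RAM and strictly increases the length of a shortest augmenting path. Since G has at most 4n−8 edges, O(1/ε) phases take time O(n/ε). ∎

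**Proof of Corollary 2.** Choose S as in Section 3. The case c = 1 is handled as above, so let c ≥ 2. Triangulate each face of G by a fan, centred at a vertex of S if the face has one. Parallel edges are allowed. Call the result H, and its underlying simple graph G⁺.

The components of G⁺−S and G−S have the same vertex sets, and G⁺ satisfies (H1). Lemma 5 and the case "3-connected, δ ≥ 4" of Proposition 8 use neither (H2) nor (H3), so they apply. A small component has at most three neighbours in G⁺ and at least three in G, hence the same neighbours in both. The proof of Lemma 9 therefore produces its augmenting path in G. The rest of the proof is unchanged. ∎

## 6. Sharpness

### Zones and gadgets

A *zone* of a 1-plane drawing is a connected part of the sphere that remains after deleting all vertices and all crossed edges. Suppose the drawing is extended to a larger 1-plane drawing. Then the interior of each new edge lies in one zone. Consequently, **a connected set of new vertices lies in a single zone, together with the interiors of all its incident edges.**

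Zones can be read off a skeleton. The diagonals cut each kite into four quarters. Call a maximal set of triangles connected through shared edges a *cluster*. A zone consists either of a cluster with the adjoining quarters, or of two quarters sharing an edge of the skeleton. The vertices on its boundary are those of the cluster, or the two ends of that edge.

We define graphs Qₘ on m vertices by their skeletons. Both diagonals are added in every 4-face.

- Q₅ = K₅ has the square pyramid as its skeleton. Distinguish a base edge.
- Q₆ = K₆ has the triangular prism as its skeleton. Distinguish a triangle.
- Q₇ has kites uvz′z, uvy′y, uzwy, vz′wy′ and triangles wzz′, wyy′. The vertices u, v, w have degree 6, and the others have degree 5. Distinguish uv.
- Q₉ is obtained from the cube by replacing a face x₁x₂x₃x₄ with the kite x₁x₂x₃u and the triangles ux₃x₄, ux₄x₁. The new vertex u has degree 4, and all others have degree at least 6. Distinguish ux₁.
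- Q₁₀ is obtained from the cube by replacing x₁x₂x₃x₄ with the kites x₁x₂x₃u, ux₃x₄v and the triangles uvx₁, vx₄x₁. The degrees of v, u, x₄, x₁, x₃ are 4, 5, 7, 8, 8, and all other degrees are 6. Distinguish the triangle uvx₁.
- Q₁₁ has as its skeleton the Herschel graph, a 3-connected quadrangulation with 11 vertices. It has 36 edges and minimum degree 6. Distinguish any edge of the skeleton.

The *interior* of a gadget consists of the vertices outside its distinguished edge or triangle. Every interior is connected, has odd size, and is adjacent to all the distinguished vertices.

**Lemma 10.** A skeleton of an arbitrary 1-plane drawing of Qₘ has the following form.

- For Q₆, it is a prism.
- For Q₇, each cluster is one triangle, containing exactly one vertex of degree 6.
- For Q₁₀, there is one cluster. It consists of two triangles sharing an edge, with third vertices u and x₄.
- For Q₁₁, there is no triangle.

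*Proof.* For Q₁₁ this follows from (1). The other three graphs have 4m−9 edges, so (1) gives t ∈ {0,2}.

If t = 0, every vertex lies on at least three of the m−2 kites, so m ≥ 8. Also just one edge was added, so the minimum degree is at least 5. None of the three graphs satisfies both conditions.

Thus t = 2 and no edge was added. A vertex lies on exactly one triangle if and only if its degree is odd. For Q₆, all vertices have type (1,2), giving a prism. For Q₇, the triangles share exactly one vertex, and their other vertices are the four of degree 5. For Q₁₀, they share two vertices, and hence an edge. ∎

Each construction below has a set S such that the components of G−S are the c gadget interiors. Hence μ ≤ (n−c+|S|)/2.

For the maximal classes, we show that no 1-planar supergraph on the same vertex set has an edge between different interiors. Any maximal such supergraph then satisfies the same upper bound, and its minimum degree and connectivity are at least those of G. These examples also serve for the saturated classes with the same entry.

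### Gadgets sharing an edge

Cut c ≥ 2 gadgets open along their distinguished edges. Arrange the resulting discs cyclically between two common vertices, which form S. Keep one copy of the edge on S. Then μ ≤ (n−c+2)/2.

**Saturated, δ ≥ 3, 4 or 6.** Use c copies of Q₅, or c copies of Q₉, always gluing a triangular side to a kite side. Each cluster stays within one gadget and spans a clique. So the vertices on every zone are pairwise adjacent, and the drawing is saturated.

With Q₅ we get δ ≥ 4, n = 3c+2 and μ ≤ (n+4)/3. With Q₉ we get δ ≥ 6, n = 7c+2 and μ ≤ (3n+8)/7.

**Maximal, δ ≥ 5 or 6.** By Lemma 10, in any drawing of Q₇ or Q₁₁, a zone with both distinguished vertices on its boundary has no third vertex there. Every other interior must lie in such a zone. So the interior of a Q₇ or Q₁₁ cannot be joined to another interior.

With c copies of Q₇ we get δ ≥ 5, n = 5c+2 and μ ≤ (2n+6)/5. With c−1 copies of Q₁₁ and one Q₉ we get δ ≥ 6, n = 9c and μ ≤ (4n+9)/9.

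### Gadgets in a triangulation

Let T be a 4-connected plane triangulation with vertex set S, such as a bipyramid with s ≥ 6 vertices. To insert a gadget in a face F, identify its distinguished triangle with F. Inserting Q₆ or Q₁₀ in every face gives a 3-connected graph, since 3-connected graphs are being glued along triangles. In this graph, the set Y of vertices outside any one gadget is connected and adjacent to all three corners of its face.

**3-connected maximal, δ ≥ 4 or 5.** Insert Q₆ in every face. By Lemma 10, a zone of Q₆ has at most three vertices on its boundary. So Y cannot be joined to the interior. We get δ ≥ 5, n = 7s−12, c = 2s−4 and μ ≤ (3n+8)/7.

**3-connected maximal, δ ≥ 6.** By Hall's theorem, we can assign to each face of T a different edge of its boundary. Insert Q₁₀ in every face, with vx₁ as the assigned edge. Then δ ≥ 6, n = 15s−28, c = 2s−4 and μ ≤ (7n+16)/15.

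Consider a 1-plane drawing of a spanning supergraph, and fix a gadget. The set Y is adjacent to u, v and x₁. By Lemma 10, it lies in the zone of the cluster, whose triangles must be uvx₁ and x₄vx₁. So an edge between two interiors can only join x₄ to the corresponding vertex x₄′ of another gadget.

The edge vx₁ splits this zone into two parts, one incident with u and the other with x₄. The graph G[Y ∪ {u}] is 2-edge-connected. Indeed, T−{v,x₁} is 2-connected, and each other interior is 2-connected and sends at least two edges to each of its corners. So this graph contains two edge-disjoint paths from x₄′ to u. At most one crosses vx₁, so x₄′ lies in the part incident with u.

An edge x₄x₄′ must therefore cross vx₁. By symmetry, it also crosses the different edge assigned to the other gadget. This is impossible.

**Maximal, δ ≥ 3 or 4.** Insert Q₆ in every face of T, and a cut-open Q₅ along every edge. Then δ ≥ 4, n = 16s−30, c = 5s−10 and μ ≤ (3n+10)/8.

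Consider a 1-plane drawing of a spanning supergraph, and the Q₆ belonging to a face F. Deleting its vertices from G leaves one component adjacent to all three corners of F, and three components adjacent to two corners each. The first forces F to be a triangle of the prism. The others lie in the zone of F too, since no other zone has two corners of F on its boundary.

Thus the interior of this Q₆ gains no neighbour, and the six prism edges outside F are uncrossed. Contracting the inner triangles gives 2s−4 uncrossed stars, each with three leaves in S.

Suppose two Q₅-interiors were joined. Their union would be connected and adjacent to at least three vertices of S. Planarize the crossings among its incident edges, and contract the part outside S. This gives one more such star. We obtain a simple bipartite plane graph with 3s−3 vertices and 6s−9 edges. This exceeds Euler's bound 2(3s−3)−4, a contradiction.

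The first entry of each row is sharp by [4]. This completes the proof of Theorem 1. ∎

## 7. More crossings per edge

**Proof of Theorem 3.** Fix a k-plane drawing of a maximal k-planar graph. Now let S be the set of the s = 2μ vertices covered by a maximum matching. The remaining vertices form an independent set I.

Two vertices of I with degree at most 1 and the same neighbourhood could be redrawn next to each other and joined. So at most s+1 vertices of I have degree at most 1.

For each of the other m vertices z ∈ I, choose a path P_z = uzv with u, v ∈ S. Where possible, choose an *escape*: a curve from the interior of P_z to S∖{u,v} of one of the following forms.

1. A third edge at z.
2. A part of an edge that crosses P_z and has an end in S∖{u,v}.
3. A part of an edge that crosses P_z, leading to a vertex z′ ∈ I, followed by an edge from z′ to S∖{u,v}.

Suppose P_z has no escape. Then z has degree 2. Every edge crossing P_z is either uv or is incident with a vertex of I whose neighbours all lie in {u,v}. All these vertices, and the edge uv if present, can be redrawn without crossings alongside P_z. If a second vertex of I had neighbourhood {u,v}, it could then be joined to z. Hence paths without an escape have distinct pairs of ends.

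Say that two paths *conflict* if they cross, or if one meets the escape of the other outside S. Each path crosses at most 2k others. Each escape meets at most 2k other paths: in form 3, these are P_{z′} and at most 2k−1 paths crossing its two edges. So there are at most 3km conflicting pairs. By Turán's theorem, some set of at least m/(6k+1) paths has no conflict.

These paths are the edges of a loopless plane multigraph on S. Those without an escape form a simple graph, so there are at most 3s of them. Each of the others borders a face with at least three vertices, as its escape shows.

Make the multigraph connected by adding bridges. The sum of (length − 2) over its faces is then 2s−4, and no term is negative. The faces of length at least 3 therefore have total length at most 6s. Thus m ≤ 9s(6k+1), and
$$n\le s+(s+1)+9s(6k+1)=(108k+22)\mu+1.$$

For the second statement, draw a cycle p₁q₁…pₕqₕ with h ≥ 3. Join a vertex u on one side to all pᵢ, and a vertex v on the other side to all qᵢ. This gives 2h quadrilateral regions. Turn the points pᵢ and qᵢ into crossings as follows, with indices modulo h.

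- Extend the curve u pᵢ qᵢ slightly, to a new vertex in the region v qᵢ pᵢ₊₁ qᵢ₊₁. Join this vertex to v inside the region.
- Extend the curve v qᵢ pᵢ₊₁ slightly, to a new vertex in the region u pᵢ₊₁ qᵢ₊₁ pᵢ₊₂. Join this vertex to u inside the region.

The result is a 2-plane drawing of K_{2,2h}, which has μ = 2. Every region is bounded by parts of edges that are already crossed twice. Its closure contains just two vertices, and they are adjacent. So the drawing is saturated. ∎
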